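\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{\bf\Large Andr\'asfai--Erd\H{o}s--S\'os type theorems for $4$-uniform triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Andr\'asfai--Erd\H{o}s--S\'os theorem determines the minimum degree that forces a triangle-free graph to be bipartite. Liu, Ren and Wang found its sharp analogue for the $3$-uniform generalized triangle. We settle the $4$-uniform case, which is the only other one where the extremal hypergraphs are $r$-partite. For large $n$, every $n$-vertex $4$-uniform hypergraph with no copy of $\{1234,1235,4567\}$ and minimum degree greater than $7n^3/512$ is $4$-partite. The constant is best possible, and the obstruction is the Steiner system $S(3,4,8)$ rather than a pentagon. We also prove a stability version, and show that the threshold for cancellative $4$-uniform hypergraphs is strictly smaller.
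\end{abstract}

\section{Introduction}
An {\em $r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. It is {\em $r$-partite} if $V(\cH)$ splits into $r$ parts, each meeting every edge exactly once. We write $\delta(\cH)$ for the least number of edges through a vertex. For a $4$-graph $\cH$, the {\em shadow} $\partial\cH$ consists of the triples that lie in an edge, and the graph $\partial_2\cH$ consists of the pairs that lie in an edge.

Mantel's theorem has the following minimum degree refinement, which is sharp for balanced blowups of the pentagon.

\begin{theorem}[Andr\'asfai--Erd\H{o}s--S\'os \cite{AES}]\label{THM:AES}
A triangle-free graph on $n$ vertices with minimum degree greater than $2n/5$ is bipartite.
\end{theorem}

The {\em generalized triangle} $F_{2r-1}$ is the $r$-graph with edges
\[
\{1,\dots,r\},\qquad \{1,\dots,r-1,r+1\},\qquad \{r,r+1,\dots,2r-1\}.
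\]
An $r$-graph is {\em cancellative} if its edges satisfy $A\cup C=B\cup C$ only when $A=B$. For $r=2$, being cancellative and being $F_3$-free both mean being triangle-free. The first sharp hypergraph version of Theorem~\ref{THM:AES} is recent.

\begin{theorem}[Liu--Ren--Wang \cite{LRW}]\label{THM:LRW}
Let $\cH$ be an $n$-vertex $3$-graph with $\delta(\cH)>4n^2/45$. If $\cH$ is cancellative, or if $\cH$ is $F_5$-free and $n\ge5000$, then $\cH$ is $3$-partite.
\end{theorem}

Both parts are sharp because of the $3$-graph obtained by adding a common vertex to every edge of a pentagon. Here we study the same two questions for $4$-graphs. It turns out that they have different answers.

\subsection{The generalized triangle}
Let $\Sigma_r$ be the family of $r$-graphs formed by three edges $A,B,C$ with $|A\cap B|=r-1$ and $A\triangle B\subset C$. It contains $F_{2r-1}$, and cancellative $r$-graphs are $\Sigma_r$-free. The largest $\Sigma_r$-free $r$-graphs are $r$-partite for $r=3$ by Bollob\'as \cite{BO} and for $r=4$ by Sidorenko \cite{SI}. For large $n$ the same holds with only $F_{2r-1}$ forbidden, by Frankl and F\"uredi \cite{FF83} and by Pikhurko \cite{PI}, respectively. For $r\ge5$ there are denser constructions than the $r$-partite ones \cite{FF89}.

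Thus $r=4$ is the one uniformity left in which to look for an analogue of Theorems~\ref{THM:AES} and~\ref{THM:LRW}. The balanced complete $4$-partite $4$-graph has minimum degree about $n^3/64$. Degree-stability results \cite{LMR,HLZ} show that minimum degree $(1/64-\epsilon)n^3$ forces $4$-partiteness for some small $\epsilon>0$, but they do not identify the best constant. The variant with minimum positive codegree was solved for all $r$ in \cite{LRW2}. Our main result determines the threshold for minimum degree.

\begin{theorem}\label{THM:main}
Let $\cH$ be an $n$-vertex $4$-graph with
\[
\delta(\cH)>\frac{7n^3}{512}.
\]
If $\cH$ is $\Sigma_4$-free, or if $\cH$ is $F_7$-free and $n\ge10^{10}$, then $\cH$ is $4$-partite.
\end{theorem}

To see that this is sharp, take the Steiner system $S(3,4,8)$. This is the unique $4$-graph on eight points in which every triple lies in exactly one edge, and every point lies in seven edges. For $8\mid n$, form its balanced blowup by replacing each point with $n/8$ vertices and each edge with a complete $4$-partite $4$-graph. The vertices that extend a given triple to an edge all come from one point, so the blowup is $\Sigma_4$-free. Its minimum degree is $7(n/8)^3=7n^3/512$. It is not $4$-partite, since it contains eight vertices any two of which lie in an edge.

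This is essentially the only example near the threshold.

\begin{theorem}\label{THM:stability}
For every $\beta>0$ there are $\epsilon>0$ and $n_0$ with the following property. Let $\cH$ be an $F_7$-free $4$-graph on $n\ge n_0$ vertices with $\delta(\cH)\ge(7/512-\epsilon)n^3$. Then either $\cH$ is $4$-partite, or it becomes a balanced blowup of $S(3,4,8)$ after adding and deleting at most $\beta n^4$ edges.
\end{theorem}

\subsection{Cancellative hypergraphs}
The system $S(3,4,8)$ is not cancellative, and for cancellative $4$-graphs the constant $7/512$ can be lowered.

\begin{theorem}\label{THM:cancellative}
Every cancellative $4$-graph $\cH$ on $n$ vertices with $\delta(\cH)>n^3/74$ is $4$-partite.
\end{theorem}

We do not claim that $1/74$ is optimal. It cannot be replaced by anything below $1/80$; see Section~\ref{SEC:remarks}.

The proofs start from the idea behind the Kruskal--Katona type theorems of Liu and Mubayi \cite{LM} and their stability versions by Liu and Mukherjee \cite{LMu}. If any two vertices of a set lie in an edge, then their links are disjoint, so the degree sum of the set is at most the size of the shadow. In \cite{LRW} this is applied to a largest clique of the shadow graph. For $4$-graphs at our threshold, the same count excludes cliques of order at least $9$ and is exactly tight at order $8$. It says nothing about orders $5$, $6$ and $7$.

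To deal with these three orders we optimize vertex weights on the union of the links. This produces a second clique, which we compare with the first by Hall's theorem. The links then become partial Steiner triple systems on four, five or six points, and these cover too few pairs. The device of summing the Lagrange conditions over a clique goes back to Sidorenko \cite{SI}.

Section~\ref{SEC:triangle} contains the proofs of Theorems~\ref{THM:main} and~\ref{THM:stability}, and Section~\ref{SEC:cancellative} that of Theorem~\ref{THM:cancellative}. Some open questions are collected in Section~\ref{SEC:remarks}.

\section{The generalized triangle}\label{SEC:triangle}

\subsection{Preliminaries}
For a vertex $v$ and a triple $S$ of a $4$-graph $\cH$, put
\[
L_\cH(v)=\{S'\in\partial\cH: S'\cup\{v\}\in\cH\},\qquad N_\cH(S)=\{u: S\cup\{u\}\in\cH\}.
\]
We call $L_\cH(v)$ the {\em link} of $v$, and drop the subscript when no confusion can arise. The clique number of a graph $G$ is $\omega(G)$.

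A graph $G$ is {\em compatible} with $\cH$ if no set $N_\cH(S)$ contains an edge of $G$. The pair $(\cH,G)$ is {\em admissible} if, in addition, $V(G)=V(\cH)$ and every edge of $\cH$ is a clique of $G$. Thus $\cH$ is $\Sigma_4$-free exactly when $(\cH,\partial_2\cH)$ is admissible. The degree sum inequality (compare \cite[Lemma 2.1]{LMu}) takes the following form.

\begin{lemma}\label{LEM:links}
Let $G$ be compatible with $\cH$, and let $T$ be a clique of $G$. Then the links of the vertices of $T$ are pairwise disjoint. In particular,
\[
|T|\,\delta(\cH)\le\Big|\bigcup_{x\in T}L(x)\Big|\le|\partial\cH|.
\]
\end{lemma}
\begin{proof}
If $S\in L(x)\cap L(y)$ with $x\ne y$, then $x,y\in N(S)$, so $xy\notin G$.
\end{proof}

We use two theorems on clique-free graphs. The first is the $3$-uniform case of the Kruskal--Katona type bound in \cite{LM}.

\begin{theorem}[see \cite{LM}]\label{THM:KK}
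For $k\ge3$, a $K_{k+1}$-free graph with $m$ edges has at most $\binom k3\big(m/\binom k2\big)^{3/2}$ triangles.
\end{theorem}

With Tur\'an's theorem, this gives Zykov's bound: an $n$-vertex $K_{k+1}$-free graph has at most
\begin{equation}\label{EQ:Zykov}
\binom k3\Big(\frac nk\Big)^3
\end{equation}
triangles. The second theorem is the $K_5$ case of a result of Goddard and Lyle; see also Nikiforov \cite{NI}.

\begin{theorem}[Goddard--Lyle \cite{GL}]\label{THM:GL}
Let $G$ be a $K_5$-free graph on $n$ vertices with minimum degree greater than $5n/7$. Then $G$ is homomorphic to the join of $K_2$ and a triangle-free graph. That is, $V(G)$ has a partition $A\cup B\cup X$ with $A$ and $B$ independent and $G[X]$ triangle-free.
\end{theorem}

A {\em weighting} of a set $V$ is a vector $w\in[0,1]^V$ with coordinate sum $1$. For a family $\mathcal F$ of subsets of $V$, let $P_{\mathcal F}(w)=\sum_{E\in\mathcal F}\prod_{v\in E}w_v$. We write $\Psi_u$ for the partial derivative of a polynomial $\Psi$ with respect to $w_u$. The next lemma is standard (see \cite{MS,FR}).

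\begin{lemma}\label{LEM:optimum}
Let $G$ be a graph, and let $\Psi$ be a linear combination of monomials $\prod_{v\in E}w_v$, where each $E$ is a clique of $G$. Then $\Psi$ attains its maximum over all weightings at some $w$ whose support $K$ is a clique of $G$. Moreover, $\Psi_u(w)=\sum_v w_v\Psi_v(w)$ for all $u\in K$.
\end{lemma}
\begin{proof}
Choose a maximizer with smallest support. If two vertices of the support were nonadjacent, then $\Psi$ would be affine as weight moves between them. One of them could then be given weight zero without decreasing $\Psi$. The last assertion is the Lagrange condition.
\end{proof}

We record two further facts. If $\mathcal F$ is a $3$-graph and the weighting $w$ is supported on at most $m$ vertices, then Maclaurin's inequality gives
\begin{equation}\label{EQ:Maclaurin}
P_{\mathcal F}(w)\le\binom m3\Big/m^3 .
\end{equation}
If $J$ is a $K_4$-free graph whose vertices have nonnegative weights with sum $s$, then the Motzkin--Straus theorem \cite{MS} gives
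\begin{equation}\label{EQ:MS}
\sum_{ab\in J}w_aw_b\le s^2/3 .
\end{equation}

\subsection{Proof of Theorem~\ref{THM:main}}
The proof rests on three lemmas. The first is the main step. It shows that the clique number cannot take any value strictly between $4$ and $8$. Note that
\[
\frac1{74}<0.01353<0.0136<\frac7{512}.
\]

\begin{lemma}\label{LEM:clique}
Let $(\cH,G)$ be an admissible pair on $n$ vertices with $\delta(\cH)>n^3/74$. Then $\omega(G)\in\{4,8\}$.
\end{lemma}

\begin{lemma}\label{LEM:four}
Let $(\cH,G)$ be an admissible pair on $n$ vertices with $\delta(\cH)>n^3/74$ and $\omega(G)=4$. Then $G$ is $4$-colorable, and hence $\cH$ is $4$-partite.
\end{lemma}

The third lemma passes from $F_7$-free $4$-graphs to admissible pairs.

\begin{lemma}\label{LEM:reduction}
Let $\cH$ be an $F_7$-free $4$-graph on $n\ge10^{10}$ vertices with $\delta(\cH)\ge0.0136n^3$. Suppose that $\cH$ is not $4$-partite. Then $\partial_2\cH$ is $K_9$-free. Moreover, there is an admissible pair $(\cH',G')$ on at least $n-12\sqrt n$ of the vertices such that
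\[
\cH'\subset\cH,\qquad |\cH\setminus\cH'|\le5n^{7/2},\qquad \delta(\cH')\ge\delta(\cH)-7n^{5/2},
\]
the graph $G'$ is compatible with $\cH$, and $\omega(G')=8$.
\end{lemma}

We deduce the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Suppose that $\cH$ is not $4$-partite. We claim that $\partial_2\cH$ is $K_9$-free and that some graph compatible with $\cH$ contains $K_8$. In the $\Sigma_4$-free case this follows from Lemmas~\ref{LEM:clique} and~\ref{LEM:four} with $G=\partial_2\cH$. In the $F_7$-free case it follows from Lemma~\ref{LEM:reduction}.

Every member of $\partial\cH$ is a triangle of $\partial_2\cH$. So Lemma~\ref{LEM:links} and \eqref{EQ:Zykov} give
\[
8\,\delta(\cH)\le|\partial\cH|\le56\Big(\frac n8\Big)^3 .
\]
This says that $\delta(\cH)\le7n^3/512$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:clique}}
\begin{proof}[Proof of Lemma~\ref{LEM:clique}]
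Let $k=\omega(G)$. Since $\cH$ has an edge, $k\ge4$. Fix a clique $T$ of order $k$, and put
\[
\Gamma=\bigcup_{x\in T}L(x).
\]
The members of $\Gamma$ are triangles of $G$, and $|\Gamma|>kn^3/74$ by Lemma~\ref{LEM:links}. If $k\ge9$, then \eqref{EQ:Zykov} gives $1/74<\binom k3/k^4\le84/9^4$, which is false. It remains to exclude $k\in\{5,6,7\}$, so assume that $k$ is one of these.

Apply Lemma~\ref{LEM:optimum} to $P=P_\Gamma$. We obtain a maximizing weighting $w$ whose support $K$ is a clique of $G$. Put $\lambda=P(w)$. Comparison with the uniform weighting shows that
\begin{equation}\label{EQ:lambda}
\lambda\ge|\Gamma|/n^3>k/74 .
\end{equation}

\begin{claim}
We have $|K|=k$.
\end{claim}
\begin{proof}
Otherwise $|K|\le k-1$. By \eqref{EQ:Maclaurin}, $\lambda$ is then at most $1/16$, $2/25$ or $5/54$ for $k=5$, $6$ or $7$, respectively. In each case this is less than $k/74$.
\end{proof}

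For $x\in T$, let $L_x$ consist of the triples of $L(x)$ that lie in $K$. These families partition $\Gamma[K]$.

\begin{claim}\label{CL:Hall}
There is a bijection $\pi\colon T\to K$ such that no triple of $L_x$ contains $\pi(x)$. Also, every pair of vertices lies in at most one triple of $L_x$.
\end{claim}
\begin{proof}
For $I\subset T$, let $K_I$ be the set of vertices of $K$ adjacent to every vertex of $I$. It is disjoint from $I$, and $I\cup K_I$ is a clique. Hence $|K\setminus K_I|\ge|I|$. By Hall's theorem there is a bijection $\pi\colon T\to K$ with $x\pi(x)\notin G$ for all $x\in T$, where we allow $\pi(x)=x$. Every vertex of a triple in $L(x)$ is adjacent to $x$, so it differs from $\pi(x)$.

If $abc$ and $abd$ were distinct triples of $L_x$, then $c,d\in N(\{x,a,b\})$. This is impossible, because $c$ and $d$ lie in the clique $K$.
\end{proof}

\begin{claim}
We have $k\ne5$.
\end{claim}
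\begin{proof}
Suppose that $k=5$. By Claim~\ref{CL:Hall}, each $L_x$ lives on four vertices and so has at most one triple. Thus $|\Gamma[K]|\le5$.

Label $K$ as $\{1,\dots,5\}$ with $w_1\ge\dots\ge w_5$. A triple containing both $4$ and $5$ has weight product at most $w_1w_4w_5$. Each of the five triples
\[
123,\quad124,\quad125,\quad134,\quad135
\]
has weight product at least $w_1w_4w_5$. So we may replace the triples of $\Gamma[K]$ that contain $\{4,5\}$ by distinct unused triples from this list. We get a $3$-graph $\Gamma^*$ on $K$ with $P_{\Gamma^*}(w)\ge\lambda$ in which no triple contains $\{4,5\}$.

By Lemma~\ref{LEM:optimum}, applied to $K_5$ minus the edge $45$, the maximum of $P_{\Gamma^*}$ is attained on at most four vertices. Hence $\lambda\le1/16<5/74$, contrary to \eqref{EQ:lambda}.
\end{proof}

So $k\in\{6,7\}$. Let $J_x$ be the graph of all pairs covered by $L_x$. It has at most $k-1\le6$ non-isolated vertices.

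\begin{claim}
The graph $J_x$ is $K_4$-free for every $x\in T$.
\end{claim}
\begin{proof}
Suppose that $Q$ is a clique of order four in $J_x$. At most one triple of $L_x$ lies inside $Q$, so some $d\in Q$ belongs to no such triple. The three pairs of $Q$ through $d$ are then covered by triples whose third vertices lie outside $Q$. These third vertices are distinct by Claim~\ref{CL:Hall}. So $J_x$ has at least seven non-isolated vertices, a contradiction.
\end{proof}

Since $P$ is homogeneous of degree three, Lemma~\ref{LEM:optimum} gives $P_u(w)=3\lambda$ for every $u\in K$. Also $w_uP_u(w)\le\lambda$, so $w_u\le1/3$. Therefore $\sum_uw_u^2\le1/3$. Sum the equations $P_u(w)=3\lambda$ over $K$, and use Claim~\ref{CL:Hall} and \eqref{EQ:MS}:
\begin{align*}
3k\lambda&=\sum_{abc\in\Gamma[K]}(w_aw_b+w_aw_c+w_bw_c)=\sum_{x\in T}\sum_{ab\in J_x}w_aw_b\\
&\le\frac13\sum_{x\in T}\big(1-w_{\pi(x)}\big)^2=\frac13\Big(k-2+\sum_{u\in K}w_u^2\Big)\le\frac{3k-5}9 .
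\end{align*}
For $k=6$ this gives $\lambda\le13/162<6/74$. For $k=7$ it gives $\lambda\le16/189<7/74$. Both contradict \eqref{EQ:lambda}.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:four}}
\begin{proof}[Proof of Lemma~\ref{LEM:four}]
The link of a vertex $v$ consists of triangles in its neighborhood in $G$, and this neighborhood is $K_4$-free. By \eqref{EQ:Zykov},
\[
d_G(v)^3\ge27|L(v)|>\frac{27}{74}n^3>\Big(\frac{5n}7\Big)^3,
\]
where the last step is $27\cdot343=9261>9250=125\cdot74$. So Theorem~\ref{THM:GL} gives a partition $A\cup B\cup X$ with $A,B$ independent and $R=G[X]$ triangle-free. It suffices to prove that $R$ is bipartite. Suppose that it is not.

Write $|X|=xn$. Let $\rho|X|$ be the minimum degree of $R$, and let $\gamma|X|$ be its average degree. Every edge of $\cH$ has one vertex in $A$, one in $B$ and two in $X$. Considering a vertex of minimum degree in $R$, and then a vertex in the larger of $A$ and $B$, we obtain
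\[
\delta(\cH)\le|A||B|\cdot\rho|X|\qquad\text{and}\qquad\delta(\cH)\le\min\{|A|,|B|\}\cdot\frac{\gamma|X|^2}2 .
\]
It follows that
\begin{equation}\label{EQ:rim}
\rho\,x(1-x)^2>\frac2{37}\qquad\text{and}\qquad\gamma\,x^2(1-x)>\frac2{37}.
\end{equation}
Below we use that $x^2(1-x)$ increases on $[0,2/3]$ and that $x(1-x)^2$ decreases on $[1/3,1]$.

\begin{claim}\label{CL:rho}
We have $0.39<\rho\le2/5$, and $R$ contains a $5$-cycle.
\end{claim}
\begin{proof}
Mantel's theorem gives $\gamma\le1/2$. So $x^2(1-x)>4/37>441/4096$, and hence $x>7/16$. Then $x(1-x)^2<567/4096$, and \eqref{EQ:rim} yields $\rho>0.39$.

Let $\ell\ge5$ be the length of a shortest odd cycle in $R$. No vertex has more than two neighbors on such a cycle, so $\ell\rho\le2$. Thus $\ell=5$ and $\rho\le2/5$.
\end{proof}

\begin{claim}
We have $\gamma<0.45$.
\end{claim}
\begin{proof}
The degrees along any $5$-cycle of $R$ sum to at most $2|X|$. So every vertex on a $5$-cycle has degree at most $(2-4\rho)|X|<0.44|X|$.

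Fix a $5$-cycle $C$. Its degree sum exceeds $1.95|X|$, so more than $0.95|X|$ vertices have exactly two neighbors on $C$. Since $R$ is triangle-free, each of these vertices lies on a $5$-cycle. Every other vertex has degree at most $(1-\rho)|X|<0.61|X|$, because adjacent vertices have disjoint neighborhoods. Hence $\gamma<0.95\cdot0.44+0.05\cdot0.61<0.45$.
\end{proof}

Now \eqref{EQ:rim} gives $x^2(1-x)>0.12>0.48^2\cdot0.52$, so $x>0.48$. Then $x(1-x)^2<0.13$, and \eqref{EQ:rim} gives $\rho>0.41$. This contradicts Claim~\ref{CL:rho}.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:reduction}}
\begin{proof}[Proof of Lemma~\ref{LEM:reduction}]
Let $V=V(\cH)$. Suppose that $uvpq$ is an edge. Every triple in $L(u)\cap L(v)$ meets $\{p,q\}$, as otherwise we would have a copy of $F_7$. Therefore
\begin{equation}\label{EQ:almost}
|L_\cH(u)\cap L_\cH(v)|<n^2\qquad\text{for all }uv\in\partial_2\cH .
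\end{equation}

\begin{claim}
The graph $\partial_2\cH$ is $K_9$-free.
\end{claim}
\begin{proof}
Let $k=\min\{\omega(\partial_2\cH),13\}$, and suppose that $k\ge9$. By \eqref{EQ:almost}, the links of a clique of order $k$ cover at least $k\delta(\cH)-\binom k2n^2$ triples. If $k=13$, this exceeds $n^3/6$, which is impossible. If $9\le k\le12$, then \eqref{EQ:Zykov} gives $\delta(\cH)\le84n^3/9^4+6n^2<0.0136n^3$, a contradiction.
\end{proof}

Call a pair $cd$ {\em heavy} if there are four pairwise disjoint pairs $pq$ with $cdpq\in\cH$, and {\em light} otherwise. Let $G$ be the graph of heavy pairs. Then $G$ is compatible with $\cH$. Indeed, if $c,d\in N(S)$ and $cd$ is heavy, then one of the four pairs $pq$ avoids $S$. The edges $S\cup\{c\}$, $S\cup\{d\}$ and $cdpq$ then form $F_7$.

For a light pair $cd$, some set of at most six vertices meets all pairs $pq$ with $cdpq\in\cH$. So $cd$ lies in at most $6n$ edges, and at most $3n^3$ edges of $\cH$ contain a light pair. Let $Z$ be the set of vertices lying in more than $n^{5/2}$ of these edges. Then $|Z|\le12\sqrt n$.

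Put $V'=V\setminus Z$ and $G'=G[V']$. Let $\cH'$ consist of the edges of $\cH$ that are cliques of $G'$. The pair $(\cH',G')$ is admissible, and $|\cH\setminus\cH'|\le3n^3+|Z|n^3/6\le5n^{7/2}$. Moreover,
\[
\delta(\cH')\ge\delta(\cH)-n^{5/2}-\frac{|Z|n^2}2\ge\delta(\cH)-7n^{5/2}\ge0.01353n^3>\frac{n^3}{74}.
\]
By Lemma~\ref{LEM:clique}, $\omega(G')\in\{4,8\}$. To finish, we assume that $\omega(G')=4$ and show that $\cH$ is $4$-partite.

By Lemma~\ref{LEM:four}, $\cH'$ is $4$-partite, with parts $V_1,\dots,V_4$, say. Let $\cC_i$ be the set of triples with one vertex in each $V_j$, $j\ne i$. For $v\in V_i$ we have $L_{\cH'}(v)\subset\cC_i$, so $|\cC_i|>n^3/74$.

\begin{claim}\label{CL:same}
If $L_\cH(u)$ and $L_\cH(v)$ each contain more than $n^3/74$ triples of the same $\cC_i$, then $uv\notin\partial_2\cH$.
\end{claim}
\begin{proof}
We may assume that $i=1$ and that $V_2$ is the largest of $V_2,V_3,V_4$. Write $|V_1|=sn$. Then
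\[
\frac{n^3}{74}<|\cC_2|\le s\Big(\frac{1-s}3\Big)^2n^3,
\]
which forces $s>1/6$. Hence $|\cC_1|\le(5n/18)^3<0.022n^3$. The two links therefore share more than $(2/74-0.022)n^3>n^2$ triples, and \eqref{EQ:almost} applies.
\end{proof}

In particular, no edge of $\cH$ has two vertices in the same $V_i$. Now let $z\in Z$, and let $L'(z)$ consist of the triples of $L_\cH(z)$ inside $V'$. Then
\[
L'(z)\subset\cC_1\cup\dots\cup\cC_4\qquad\text{and}\qquad|L'(z)|\ge\delta(\cH)-6n^{5/2}>\frac{n^3}{74}.
\]

Suppose that $z$ has a neighbor $u_i\in V_i$ in $\partial_2\cH$ for every $i$. The four links $L_{\cH'}(u_i)$ are disjoint, and by \eqref{EQ:almost} each shares fewer than $n^2$ triples with $L'(z)$. Thus
\[
\frac{5n^3}{74}-4n^2\le\sum_{i=1}^4|\cC_i|\le\frac{n^3}{16},
\]
which is false. So $z$ has no neighbor in some $V_i$, and then $L'(z)\subset\cC_i$. Assign $z$ to this part.

After all vertices of $Z$ have been assigned, Claim~\ref{CL:same} shows that no edge of $\cH$ has two vertices in one part. So $\cH$ is $4$-partite, contrary to our assumption.
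\end{proof}

\subsection{Proof of Theorem~\ref{THM:stability}}
\begin{proof}[Proof of Theorem~\ref{THM:stability}]
Consider a sequence of $F_7$-free $4$-graphs $\cH$ that are not $4$-partite, with $n\to\infty$ and $\delta(\cH)\ge(7/512-o(1))n^3$. It is enough to show that $\cH$ differs from a balanced blowup of $S(3,4,8)$ in $o(n^4)$ edges.

Let $(\cH',G')$ be given by Lemma~\ref{LEM:reduction}. By Lemma~\ref{LEM:links}, the $K_9$-free graph $G'$ has at least $8\delta(\cH')\ge(56-o(1))(n/8)^3$ triangles. By Theorem~\ref{THM:KK}, it has at least $(28-o(1))(n/8)^2$ edges. The Erd\H{o}s--Simonovits stability theorem \cite{SIM} now gives a balanced partition $V_1\cup\dots\cup V_8$ of $V(\cH)$ such that $G'$ differs in $o(n^2)$ pairs from the complete $8$-partite graph with these parts. Consequently, every independent set of $G'$ has all but $o(n)$ of its vertices in one part.

Call a set {\em crossing} if it has at most one vertex in each part, and let $\cH''$ consist of the crossing edges of $\cH'$. Edges of $\cH'$ are cliques of $G'$, so $|\cH\setminus\cH''|=o(n^4)$. Hence
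\[
\sum_{S\text{ crossing}}|N_{\cH''}(S)|=4|\cH''|\ge(56-o(1))\Big(\frac n8\Big)^4 .
\]
There are at most $56(n/8)^3$ crossing triples, and each set $N_{\cH''}(S)$ is independent in $G'$. So for all but $o(n^3)$ crossing triples $S$, the set $N_{\cH''}(S)$ differs in $o(n)$ vertices from one of the five parts that avoid $S$.

For a $4$-set $Q\subset[8]$, choose a uniformly random vertex from each $V_i$ with $i\in Q$. Let $p_Q$ be the probability that these four vertices form an edge of $\cH''$. By the previous paragraph, resampling one of the vertices changes whether they form an edge with probability $o(1)$. Resampling all four in turn shows that $2p_Q(1-p_Q)=o(1)$. So each $p_Q$ is $o(1)$ or $1-o(1)$.

The previous description of the sets $N_{\cH''}(S)$ also gives $\sum_{Q\supset Y}p_Q=1+o(1)$ for every triple $Y\subset[8]$. Hence the sets $Q$ with $p_Q>1/2$ form a copy of $S(3,4,8)$. Its blowup with parts $V_1,\dots,V_8$ differs from $\cH$ in $o(n^4)$ edges.
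\end{proof}

\section{Cancellative hypergraphs}\label{SEC:cancellative}

\subsection{Preliminaries}
Blowups of cancellative $4$-graphs are cancellative, and by Sidorenko's theorem \cite{SI} a cancellative $4$-graph on $n$ vertices has at most $(n/4)^4$ edges. Hence every cancellative $4$-graph $\cH$ and every weighting $w$ satisfy
\begin{equation}\label{EQ:Sid}
P_\cH(w)\le1/256 .
\end{equation}
We also need to know that a cancellative $4$-graph on eight points is far from being a Steiner system.

\begin{lemma}\label{LEM:nine}
Let $\mathcal B$ be a cancellative $4$-graph on eight vertices in which every triple lies in at most one edge. Then $|\mathcal B|\le9$.
\end{lemma}
\begin{proof}
Let $b=|\mathcal B|$, and let $m_Y$ be the number of edges containing the pair $Y$. For a fixed edge $C$, the map $A\mapsto A\setminus C$ is injective on $\mathcal B$. So at most $\binom42=6$ edges meet $C$ in exactly two vertices. This gives $\sum_Ym_Y(m_Y-1)\le6b$, while $\sum_Ym_Y=6b$. By the Cauchy--Schwarz inequality, $(6b)^2/28\le12b$, so $b\le28/3$.
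\end{proof}

\subsection{Proof of Theorem~\ref{THM:cancellative}}
In view of Lemmas~\ref{LEM:clique} and~\ref{LEM:four}, only clique number $8$ has to be excluded. For this we optimize the numbers of edges and of shadow triangles together.

\begin{proof}[Proof of Theorem~\ref{THM:cancellative}]
Let $G=\partial_2\cH$, and suppose that $\omega(G)=8$. Let $\Delta$ be the family of triangles of $G$. We have $|\cH|>n^4/296$, and $|\Delta|>8n^3/74$ by Lemma~\ref{LEM:links}. So the polynomial
\[
\Psi=24P_\cH+6P_\Delta
\]
exceeds $3/37+24/37=27/37$ at the uniform weighting. Take $w$ and $K$ from Lemma~\ref{LEM:optimum}, and put $\psi=\Psi(w)>27/37$.

If $|K|\le7$, then \eqref{EQ:Sid} and \eqref{EQ:Maclaurin} give $\psi\le3/32+30/49<27/37$. Hence $|K|=8$. As $K$ is a clique of $G$, every triple lies in at most one edge of $\cH[K]$. By Lemma~\ref{LEM:nine}, at least $56-36=20$ triples of $K$ lie in no edge of $\cH[K]$. Let $U$ be the sum of the weight products of all such triples.

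Let $e_2$ and $e_3$ be the elementary symmetric polynomials of degrees two and three in the eight weights. Put $\xi_u=w_u-1/8$ and $\sigma=(\sum_{u\in K}\xi_u^2)^{1/2}$.

\begin{claim}\label{CL:psi}
We have $4\psi\le189/64-5\sigma^2-3U$.
\end{claim}
\begin{proof}
For every $u\in K$, Lemma~\ref{LEM:optimum} gives
\[
\Psi_u(w)=96P_\cH(w)+18e_3=4\psi-6e_3 .
\]
On the other hand, direct differentiation gives $\sum_{u\in K}\Psi_u(w)=24(e_3-U)+36e_2$. Comparing the two, we find that
\[
4\psi=9e_3+\tfrac92e_2-3U .
\]
Since $\Psi_u(w)\ge3\psi$ and $w_u\Psi_u(w)\le\psi$, we have $w_u\le1/3$. Thus $\xi_u\le5/24$, and
\[
6e_3=1-3\sum_uw_u^2+2\sum_uw_u^3=\frac{21}{32}-\frac94\sigma^2+2\sum_u\xi_u^3\le\frac{21}{32}-\frac{11}6\sigma^2 .
\]
Also $e_2=7/16-\sigma^2/2$. Substituting proves the claim.
\end{proof}

\begin{claim}\label{CL:loss}
We have $5\sigma^2+3U\ge5/144$.
\end{claim}
\begin{proof}
This is clear if $\sigma\ge1/12$, so assume that $\sigma<1/12$. The negative numbers among the $\xi_u$ have total absolute value $\frac12\sum_u|\xi_u|\le\sqrt2\,\sigma$. The inequality $\prod_i(1-a_i)\ge1-\sum_ia_i$ for $a_i\in[0,1]$ then shows that every triple of $K$ has weight product at least $(1-8\sqrt2\,\sigma)/512$. Therefore
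\[
5\sigma^2+3U\ge5\sigma^2+\frac{60}{512}\big(1-8\sqrt2\,\sigma\big).
\]
The right side is decreasing on $[0,1/12]$, and at $\sigma=1/12$ it exceeds $5/144$.
\end{proof}

Claims~\ref{CL:psi} and~\ref{CL:loss} give
\[
4\psi\le\frac{189}{64}-\frac5{144}<2.9185<\frac{108}{37},
\]
contradicting $\psi>27/37$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
Theorem~\ref{THM:main} is sharp, but we have not determined the threshold for cancellative $4$-graphs. For a lower bound, let $20\mid n$. Take two sets $A$ and $B$ of size $n/4$ and a balanced blowup $R$ of the pentagon on the other $n/2$ vertices. Let the edges be the sets made of a vertex of $A$, a vertex of $B$ and an edge of $R$. The graph of covered pairs is $K_5$-free, so this $4$-graph is cancellative. It is not $4$-partite, and all its degrees equal $n^3/80$. Thus the best constant in Theorem~\ref{THM:cancellative} lies between $1/80$ and $1/74$, and we expect it to be $1/80$. Our argument cannot go much below $1/74$, because Theorem~\ref{THM:GL} then no longer applies.

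In Theorem~\ref{THM:stability} one cannot conclude that $\cH$ is a subgraph of a blowup of $S(3,4,8)$. To see this, take a large balanced blowup and a crossing $4$-set $E$ that is not an edge. Delete the $O(n)$ edges that share three vertices with $E$, and add $E$. The result is still $\Sigma_4$-free, but it lies in no blowup of $S(3,4,8)$.

For $r=5$ and $r=6$ and large $n$, the largest $F_{2r-1}$-free $r$-graphs are blowups of the Witt designs on $11$ and $12$ points \cite{FF89,NY}. It is natural to ask which minimum degree forces the graph of covered pairs to be $11$-colorable or $12$-colorable, respectively. The comparison of two maximum cliques in Claim~\ref{CL:Hall} works in every uniformity and may be useful there.

\end{document}
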